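\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{The rate of convergence to a time-fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a particle of mass $\lambda^{-1}$ that moves in a periodic potential and collides with a gas of unit masses. Clark proved that its rescaled momentum and integrated force converge jointly to an Ornstein-Uhlenbeck process and a Brownian motion run by the local time of that process. We show that the Prokhorov distance to the limit, for the Skorokhod metric, lies between $c\lambda^{1/4}$ and $\lambda^{1/4}|\log\lambda|^C$. We also prove Clark's conjectured approximation of smooth functionals of the momentum, and we show that its error order $\lambda^{1/2}$ is exact.
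\end{abstract}

\section{Introduction}

\subsection{Model and results}

Let $V\ge0$ be a non-constant, continuously differentiable function on $\mathbb T=\R/\mathbb Z$, and put $H(x,p)=\frac12p^2+V(x)$. The Markov process $S_t=(X_t,P_t)\in\Sigma:=\mathbb T\times\R$ follows Hamilton's equations between collisions. At a collision its momentum jumps from $p$ to $p'$, with rate
\begin{equation}\label{rates}
\cJ_\lambda(p,p')=\frac{1+\lambda}{64}\,|p'-p|\,e^{-\frac12\left(\frac{1-\lambda}2p-\frac{1+\lambda}2p'\right)^2}.
\end{equation}
A particle that reaches an equilibrium waits there until the next collision; this specifies the flow even when $V'$ is not Lipschitz. The law of $S_0$ does not depend on $\lambda$. Fix $T>0$ and define, for $t\in[0,T]$,
\[
Y_t=\lambda^{1/2}P_{t/\lambda},\qquad Z_t=\lambda^{1/4}D_{t/\lambda},\qquad\text{where }D_t=\int_0^tV'(X_r)\,dr .
\]
Let $\mfp$ solve $d\mfp_t=-\frac12\mfp_t\,dt+d\mathbf B'_t$ with $\mfp_0=0$. Let $\mfl$ be its local time at zero, and let $\mathbf B$ be an independent Brownian motion.

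Theorem 1.1 of \cite{Clark} states that $(Y,Z)$ converges in law to $(\mfp,\sqrt\kappa\,\mathbf B_\mfl)$ for the Skorokhod metric when $P_0$ has all moments. It gives no rate. Write $\|\cdot\|$ for the supremum norm and
\[
d(f,g)=\inf_\theta\ \max\big(\|\theta-\mathrm{id}\|,\ \|f-g\circ\theta\|\big),
\]
where $\theta$ ranges over the increasing homeomorphisms of $[0,T]$. Let $\pi_\lambda$ be the Prokhorov distance, for $d$, between the laws of $(Y,Z)$ and $(\mfp,\sqrt\kappa\,\mathbf B_\mfl)$.

\begin{theorem}\label{ThmMain}
Assume that $\E|P_0|<\infty$. There are $\kappa>0$, depending only on $V$, and $c,C>0$ such that for all small $\lambda$,
\[
c\,\lambda^{1/4}\le\pi_\lambda\le\lambda^{1/4}|\log\lambda|^C .
\]
More precisely, the following hold.
\begin{enumerate}
\item There is a coupling, with a random time change $\theta$, such that outside an event of probability $\lambda^{1/4}|\log\lambda|^C$,
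\begin{gather*}
\|Y-\mfp\|+\|Z-\sqrt\kappa\,\mathbf B_\mfl\circ\theta\|\le\lambda^{1/4}|\log\lambda|^C,\\
\|\theta-\mathrm{id}\|\le\lambda^{1/2}|\log\lambda|^C,\qquad
\|Z-\sqrt\kappa\,\mathbf B_\mfl\|\le\lambda^{1/8}|\log\lambda|^C .
\end{gather*}
\item Under any couplings, $\PP[d(Z,\sqrt\kappa\,\mathbf B_\mfl)\ge c\lambda^{1/4}]\to1$ as $\lambda\to0$.
\end{enumerate}
\end{theorem}

By uniqueness of limits, $\kappa$ is the constant of \cite{Clark}. Conjecture 1.2 of that paper compares $Y$ with the perturbed process
\[
\mfp_{\cdot,\lambda}=\mfp+\sqrt\kappa\,\lambda^{1/4}\mathcal O(\mathbf B_\mfl),\qquad
\mathcal O(w)_t:=w_t-\frac12\int_0^te^{-\frac12(t-r)}w_r\,dr .
\]
Call $F:D([0,T])\to\mathbb C$ \emph{smooth} if it is Borel, is three times Fr\'echet differentiable for the supremum norm, and is bounded together with these derivatives. Our second theorem proves the conjecture.

\begin{theorem}\label{ThmConj}
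Assume that $P_0$ has all moments. For every smooth $F$,
\[
\E F(Y)=\E F(\mfp_{\cdot,\lambda})+O(\lambda^{1/2})\qquad\text{and}\qquad\E F(Y)=\E F(\mfp)+O(\lambda^{1/2}).
\]
For $F(y)=\cos y_T$ there is $c_T>0$ such that
\[
\E F(Y)=\E F(\mfp_{\cdot,\lambda})+c_T\lambda^{1/2}+O(\lambda)\qquad\text{and}\qquad\E F(Y)=\E F(\mfp)+O(\lambda).
\]
\end{theorem}

\subsection{Discussion}

Theorem~\ref{ThmMain} identifies the exponent $\frac14$ in the metric of the original limit theorem. We do not determine the power of the logarithm. For the uniform metric we show only that the best exponent lies in $[\frac18,\frac14]$.

The main difficulty is that $\mathbf B$ must be independent of $\mfp$, whereas $D$ is a function of the particle's path. We set $h=\lambda^{-1/4}$, cut the path into life cycles, and record the parts of the cycles that reach momentum $h$. Given these records, $D$ is a sum of independent terms. In general the terms have conditional means that add up to order $h^{1/2}$, which is too large. We cancel them by a suitable choice of the splitting. The unrecorded parts are then resampled in a way that nearly preserves their total duration.

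\subsubsection{Related literature}

The closest results are those of Clark \cite{Clark} and of Clark and Dubois \cite{CD}. The latter proved that $Y$ converges to $\mfp$ and that $\E\|Z\|$ is bounded. Both papers point out that the usual martingale approximation requires resolvent estimates that were not available. Proposition~\ref{Corrector} supplies such estimates at $\lambda=0$, and this is enough for our purposes. Frictionless dynamics of this kind were studied in \cite{CM}.

Limit theorems for centered functionals of null-recurrent processes go back to Dobrushin \cite{Dob}; see also \cite{PSV,HL}. For random walks, Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite{CCFR1,CCFR2} approximate such functionals uniformly by Brownian motion at an independent local time. Their error after $n$ steps is $O(n^{1/4-\epsilon})$ for some small $\epsilon$. The idea of producing independence by treating long and short excursions separately is theirs. On the same scale, our error is $n^{1/8}$ up to logarithms in the uniform metric, and it is a power of $\log n$ after a time change. For geometrically ergodic chains, the logarithmic rate of \cite{KMT} was obtained through splitting in \cite{MR}.

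We use Nummelin splitting \cite{Num} in its Markov additive form \cite{NN}, and we obtain the minorization by a submersion argument as in \cite{BLMZ}. The proof of Thm.~\ref{ThmConj} uses Lindeberg's replacement method. Bounds for smooth functionals of random walks go back to Barbour \cite{Barbour}.

\subsubsection{Comments on Thm.~\ref{ThmConj}}

The conjecture in \cite{Clark} closes with the remark that $\mfp$ alone cannot give an error smaller than $\lambda^{1/4}$. Theorem~\ref{ThmConj} shows that this remark fails for smooth functionals. For the cosine, $\mfp$ is even the better approximation.

The conjecture was phrased for $F$ on $C([0,T])$, although $Y$ has jumps. For such $F$, apply the theorem to $F\circ I$, where $I$ is linear interpolation at mesh $\lambda$. Conditioning on the grid values and using Taylor's formula gives $\E F(I\mfp)-\E F(\mfp)=O(\lambda|\log\lambda|)$, so this reading of the conjecture holds as well.

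\subsection{Organization of the article}

Section~\ref{SecSplit} introduces the life cycles and a corrector for the force. Section~\ref{SecRecords} estimates the cycles conditionally on their records. Theorems~\ref{ThmMain} and~\ref{ThmConj} are proved in Sects.~\ref{SecMain} and~\ref{SecConj}, and several lemmas are deferred to Sect.~\ref{SecMisc}. Throughout, $s=(x,p)$ and $\jp p=1+|p|$, and the constants $c,C$ may change from line to line.

\section{Nummelin splitting and a corrector}\label{SecSplit}

Until Sect.~\ref{SecGirsanov} we use the dynamics with rates $\cJ_0(p,p+w)=j(w):=\frac1{64}|w|e^{-w^2/8}$. Here $\int j=\frac18$ and $\int w^2j=1$. The collision operator is
\begin{equation}\label{coll}
\cC f(x,p):=\int j(w)\big(f(x,p+w)-f(x,p)\big)dw=\partial_p^2(\mathsf k*f),\qquad
\mathsf k(w):=\int_{|w|}^\infty(r-|w|)j(r)\,dr .
\end{equation}
Convolutions are in $p$, and $\int\mathsf k=\frac12$. Almost every energy level is regular by Sard's theorem, and Lebesgue measure is invariant. The time reversal $S^*$ with respect to Lebesgue measure is the process conjugated by $p\mapsto-p$. Reversing a path does not change the integral $D$.

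\begin{lemma}\label{Minor}
There is a compact $K\subset\Sigma$, with uniform probability measure $\nu$, that has the following property. For every $m\in\R$ there are $t_*\geq 3$, $\alpha>0$ and a uniform law $\eta$ on an interval centered at $m$ such that
\begin{equation}\label{minor}
\PP_s[S_{t_*}\in ds',\,D_{t_*}\in dz]\ge\alpha1_K(s)\,\nu(ds')\,\eta(dz).
\end{equation}
Moreover, $\inf_{|p|\le y}\PP_s[S_{t_*}\in K]>0$ for every $y$. Both statements also hold for $S^*$.
\end{lemma}

Write $s_i=(x_i,p_i)=S_{it_*}$ and $D_{[i,i']}=D_{i't_*}-D_{it_*}$, and let $\Pi$ be the transition operator of $(s_i)$. We declare a step to be a \emph{regeneration} with probability equal to the density of the right side of \eqref{minor} with respect to the left side. Let $R$ be the index of the first regeneration.

A \emph{life cycle} consists of the states $s_0,\dots,s_{R-1}$, with $s_0\sim\nu$, and of the $R$ increments of $D$. The successive cycles that follow the first regeneration are i.i.d. The last increment $U$ of a cycle has law $\eta$ and is independent of the rest of the cycle. We write $\Delta=D_{[0,R]}$ for the total increment.

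Let $\sigma_y$ be the first $i$ with $|p_i|>y$, and let $\varsigma_y$ be the first $i$ with $\jp{p_i}<y$.

\begin{lemma}\label{Occup}
For all $s\in\Sigma$ and $y,n\ge1$:
\begin{enumerate}
\item $\E_s\sum_{i<R\wedge\varsigma_y}\jp{p_i}^{-3}\le C/y$. In particular $\E_s\sum_{i<R}\jp{p_i}^{-3}\le C$.
\item $\PP_s[\sigma_y\le R]\le C\jp p/y$.
\item $\E_s[R\wedge\sigma_y]\le C\jp p\,y$, and hence $\PP_s[R>n]\le C\jp p\,n^{-1/2}$.
\item $\E_s\sum_{i<n}\jp{p_i}^{-2}\le C\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{Corrector}
There are a bounded function $\chi$ on $\Sigma$ and constants $\chi_\pm$ such that:
\begin{enumerate}
\item The function $\phi:=p+\chi$ has derivative $-\cC\phi$ along the flow, and $\phi(S_t)$ is a martingale.
\item $|\chi(x,p)-\chi_\pm|\le C\jp p^{-1}$ for $\pm p\ge0$.
\item $|\chi(x,p+w)-\chi(x,p)|\le C\jp w^3\jp p^{-2}$.
\end{enumerate}
\end{proposition}

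\begin{proof}
We first construct $\chi$, using the splitting with $m=0$. Let $\omega$ be smooth, with $\omega(e)=0$ for $e\le\max V+1$ and $\omega(e)=\sqrt{2e}$ for large $e$. Put $\xi=\operatorname{sgn}(p)\,\omega(H)$. This function is constant along the flow, and $\partial_p^r(\xi-p)=O(\jp p^{-1-r})$ for $r\le2$. Hence $g:=\cC\xi$ is $O(\jp p^{-3})$ and odd in $p$.

Put $g_*(s)=\E_s\int_0^{t_*}g(S_t)dt$ and $v_0(s)=\E_s\sum_{i<R}g_*(s_i)$. By Lem.~\ref{Occup}, $v_0$ is bounded and the chain is Harris recurrent. The occupation measure of a cycle is therefore its unique invariant measure up to a factor \cite{Num}, and so it is a multiple of Lebesgue measure. Since $\int g_*=0$, we get $\nu(v_0)=0$, and thus $v_0=g_*+\Pi v_0$.

It follows that $t\mapsto\E_s[v_0(S_t)+\int_0^tg(S_r)dr]$ has period $t_*$. Its average $v(s)$ over a period is bounded, and $v(S_t)+\int_0^tg(S_r)dr$ is a martingale. Conditioning on the first collision gives
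\begin{equation}\label{firstjump}
v(s)=\frac18\int_0^\infty e^{-t/8}(f+8g)(\Phi_ts)\,dt,\qquad f:=8j*v,
\end{equation}
where $\Phi$ is the flow. So $v$ has derivative $-\cC v-g$ along the flow, and Part (1) holds with $\phi=\xi+v$.

We turn to the decay estimates. Let a bar denote the average over $x$. We claim that
\begin{equation}\label{induct}
|f-\bar f|+|\partial_pf|\le C\jp p^{-r}\qquad\text{for }r=0,1,2 .
\end{equation}
The case $r=0$ holds because $j'\in L^1$. Assume \eqref{induct} for some $r\le2$. When $|p|$ is large, the momentum stays within $C/|p|$ of $p$ along the flow, and the position at an exponential time has density $1+O(1/|p|)$ on $\mathbb T$. Thus \eqref{firstjump} gives
\begin{equation}\label{vf}
v-\bar f=O(\jp p^{-r-1}).
\end{equation}
Therefore $u:=v-\bar v$, $f-\bar f=8j*u$ and $\partial_p(f-\bar f)$ are all $O(\jp p^{-r-1})$.

To bound $\bar f'$, test the equation for $v$ against functions of $p$. Since $\int V'=0$, this gives $(\mathsf k*\bar v)''=(\overline{V'u})'-\bar g$. Integrating once,
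\[
(\mathsf k*\bar v)'=\overline{V'u}+\int_p^\infty\bar g .
\]
The constant of integration is zero because $\bar v$ is bounded. The last term is $O(\jp p^{-2})$ at both ends, since $\bar g$ is odd.

The Fourier transform $\hat{\mathsf k}(\zeta)=(\frac18-\hat\jmath(\zeta))/\zeta^2$ is smooth and strictly positive. Also $\hat\jmath(\zeta)=-\frac1{32}\zeta^{-2}+O(\zeta^{-4})$ at infinity, and this expansion may be differentiated. So $\hat\jmath/\hat{\mathsf k}+\frac14$ and all its derivatives are integrable. This means that $j=(\mathsf a-\frac14\delta_0)*\mathsf k$ for a rapidly decreasing function $\mathsf a$. Consequently, for $r\le1$,
\[
\bar f'=8(\mathsf a-\tfrac14\delta_0)*(\mathsf k*\bar v)'=O(\jp p^{-r-1}),
\]
which completes the induction.

By \eqref{induct} and \eqref{vf} with $r=2$, we have $\chi=(\xi-p)+\bar f+O(\jp p^{-3})$ and $\bar f'=O(\jp p^{-2})$. Parts (2) and (3) follow.
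\end{proof}

Since $P_t+D_t-P_0$ is the sum of the momentum jumps, $M_t:=D_t-\chi(S_t)$ is a martingale. Up to a constant, it is the compensated sum of the jumps of $-\chi(S)$. By Part (3), its increment over a step from $s$ has stretched exponential tails on the scale $\jp p^{-2}$. Lemma~\ref{Occup} and optional stopping give
\begin{equation}\label{stop}
\E_sD_{[0,R]}^2\le C,\qquad\E_sD_{[0,R]}=\nu(\chi)-\chi(s),\qquad\E\Delta=0 .
\end{equation}
All of this applies to $S^*$, with corrector $\chi^*(x,p)=\chi(x,-p)$, and it holds for every choice of $m$. \emph{From now on we use the splitting with}
\begin{equation}\label{tune}
m=\nu(\chi)+\nu(\chi^*)-\chi_+-\chi_- .
\end{equation}

\section{Records of the life cycles}\label{SecRecords}

Let $h$ be large, and let $\Lambda$ denote bounds of the form $C(\log h)^C$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(h^{-A})$. The exponent $A$ may be fixed as large as we wish, at the cost of the constants in $\Lambda$. We use four standard facts.
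\begin{enumerate}
\item[(F)] Let $X_i$, $i\le h^C$, be martingale differences with $\PP[|X_i|>ra\mid\mathcal F_{i-1}]\le Ce^{-r^c}$. Then w.o.p., for every interval $I$,
\[
\Big|\sum_IX_i\Big|\le\Lambda a+\Lambda\Big(\sum_I\E[X_i^2\mid\mathcal F_{i-1}]\Big)^{1/2}.
\]
This follows from Freedman's inequality \cite{Freedman} by truncation and a union bound.
\item[(K)] (Khasminskii's lemma.) Suppose that adapted summands lie in $[0,a]$, and that the conditional mean of the remaining sum never exceeds $a$. Then the sum is at most $\Lambda a$ w.o.p.
\item[(M)] W.o.p., a Brownian motion and its local time at zero vary by at most $\Lambda\sqrt r$ on every subinterval of $[0,h^C]$ of length $r\ge1$.
\item[(S)] (Sakhanenko \cite{Sak}.) Let $X_i$ be independent and centered, with $|X_i|\le a$. They can be coupled with a Brownian motion $W$ so that, for an absolute constant $c$,
\[
\E\exp\Big(\frac ca\max_n\Big|\sum_{i\le n}X_i-W\Big(\sum_{i\le n}\E X_i^2\Big)\Big|\Big)\le1+\frac1a\Big(\sum_i\E X_i^2\Big)^{1/2}.
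\]
\end{enumerate}
When (S) is applied conditionally, we take a measurable selection of couplings.

\begin{lemma}\label{Osc}
Uniformly over starting points with $|p|\le h$, the following hold w.o.p.:
\[
R\wedge\sigma_h\le\Lambda h^2,\qquad
|D_{[i,i']}|\le\frac{\Lambda}{\min_{i\le l\le i'}\jp{p_l}}\quad\text{for all }0\le i\le i'\le R .
\]
\end{lemma}

\begin{proof}
The first bound follows from (K) and Part (3) of Lem.~\ref{Occup}. W.o.p.\ $R\le h^C$, and no step up to $R$ changes $p$ by more than $\Lambda$.

Fix a dyadic $y\le h^C$. By (K) and Part (1) of Lem.~\ref{Occup}, w.o.p.\ every stretch on which $\jp{p_l}\ge y$ satisfies $\sum\jp{p_l}^{-4}\le\Lambda y^{-2}$. Apply (F), with $a=y^{-2}$, to the increments of $M$ over the steps that start in $\{\jp p\ge y\}$. It shows that $M$ varies by at most $\Lambda/y$ on each such stretch. The same is true of $\chi$ by Prop.~\ref{Corrector}, because $p$ can change sign on the stretch only if $y\le\Lambda$.
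\end{proof}

Since $h$ is arbitrary, the maximum of $|D|$ over a cycle has stretched exponential tails. Events of probability $O(h^{-A})$ may therefore be ignored in the moment estimates below.

Call a cycle \emph{high} if $|p_i|>h$ for some $i$. For a high cycle, let $a$ be the last index with $|p_a|\le\sqrt h$ before the first visit to $\{|p|>h\}$. Let $b$ be the first index with $|p_b|\le\sqrt h$ after the last such visit. The \emph{record} $\Gamma$ is the list of states from $a$ to $b$, together with the increments of $D$ between them. It does not include the values of $a$ and $b$. For other cycles, $\Gamma=\emptyset$. Let $\tau\geq 1$ be the number of unrecorded steps in the cycle.

\begin{lemma}\label{Record}
We have $\E\big[\E[\Delta\mid\Gamma]^2\big]\le\Lambda h^{-2}$ and $\E\big[\E[\tau\mid\Gamma]^2\big]\le Ch^2$. Moreover, $\tau\le\Lambda h^2$ w.o.p.
\end{lemma}

\begin{proof}
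Let $Q$ be the difference of the two sides of \eqref{minor}. Apart from $U$, the law of a cycle is a product
\[
\nu(ds_0)\,Q(s_0,\cdot)\cdots Q(s_{R-2},\cdot)\,\alpha1_K(s_{R-1}).
\]
Reversing this product gives the corresponding product for $S^*$, because $\nu$ is uniform on $K$.

Given a non-empty record, the parts after $b$ and before $a$ are therefore independent. The first is the chain started at $s_b$ and run until $R$, conditioned on $\{\sigma_h>R\}$. The second, read backwards, is the same object for $S^*$ started at $s_a$, with its last step removed. Each conditioning event has probability $1-O(h^{-1/2})$ by Lem.~\ref{Occup}.

Lemma~\ref{Occup} also gives $\PP[\text{high}]\le C/h$ and $\E[\tau\mid\Gamma]\le Ch^{3/2}$ for high cycles. For the other cycles it gives $\E[\tau\mid\Gamma]\le Ch$. With Lem.~\ref{Osc}, this proves the claims about $\tau$.

By Lem.~\ref{Osc}, the conditioning changes the mean in \eqref{stop} by $O(\Lambda h^{-1/2})$. The removed step has mean $m$. For a high cycle, \eqref{tune} thus yields
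\begin{align*}
\E[\Delta\mid\Gamma]&=D_{[a,b]}+\big(\nu(\chi)-\chi(s_b)\big)+\big(\nu(\chi^*)-\chi^*(s_a)-m\big)+O(\Lambda h^{-1/2})\\
&=D_{[a,b]}+\big(\chi_++\chi_--\chi(s_b)-\chi^*(s_a)\big)+O(\Lambda h^{-1/2}).
\end{align*}
Put $r=\min_{a\le i\le b}\jp{p_i}$. W.o.p.\ the first two terms of the last line are $O(\Lambda/r)$. For the first term this is Lem.~\ref{Osc}. For the second, use Prop.~\ref{Corrector} if $p_a$ and $p_b$ have the same sign, and note that $r\le\Lambda$ otherwise.

W.o.p.\ $|p_a|,|p_b|\ge\frac12\sqrt h$. On this event, a value $r\le z<\frac12\sqrt h$ forces the cycle to exceed $h$, fall to $z$, and exceed $h$ again. By Lem.~\ref{Occup} this has probability at most $Cz/h^2$. Summing over dyadic $z$ gives $\E[r^{-2};\text{high}]\le Ch^{-2}$. So the high cycles contribute at most $\Lambda h^{-2}$ to $\E[\E[\Delta\mid\Gamma]^2]$.

Finally, $\E\Delta=0$ and Cauchy-Schwarz give $|\E[\Delta\mid\Gamma=\emptyset]|\le\Lambda h^{-3/2}$.
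\end{proof}

Choose a bound $\Lambda_0\ge\log^2h$ of type $\Lambda$ such that $|\Delta-U|\le\Lambda_0$ and $\tau\le\Lambda_0h^2$ w.o.p. Put
\[
\hat\Delta=U+(\Delta-U)1_{|\Delta-U|\le\Lambda_0},\qquad\hat\tau=\tau\wedge\Lambda_0h^2 .
\]
These equal $\Delta$ and $\tau$ w.o.p., and they also satisfy the bounds of Lem.~\ref{Record}. Group the cycles into \emph{blocks} of $k=\lceil\Lambda_0^2\log^2h\rceil$. For block $u$, let $G_u$ be the list of its $k$ records. Let $\bd_u$ and $\bt_u$ be the sums of $\hat\Delta$ and $\hat\tau$ over the block.

\begin{lemma}\label{Ratio}
W.o.p., $\E[\bt_u\mid G_u,\bd_u]\le C\,\E[\bt_u\mid G_u]$.
\end{lemma}

\begin{proof}
Write $\bd_u=\Xi+\mathbf u$, where $\mathbf u=\sum_i(U_i-m)$ is independent of $(G_u,\Xi,(\hat\tau_i))$. Let $\psi$ be the density of $\mathbf u$.

Richter's theorem \cite{Richter} applies to centered i.i.d.\ summands with a bounded density and an exponential moment. It shows that the density of their sum is within constant factors of the Gaussian density on $|z|\le Ck^{2/3}$. By the choice of $k$, it follows that
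\[
\psi(z)\le C\psi(z')\qquad\text{whenever }|z|\le\sqrt k\log h\text{ and }|z-z'|\le2\Lambda_0 .
\]
Let $E=\{|\mathbf u|\le\sqrt k\log h\}$. Obtain $\Xi'$ from $\Xi$ by resampling cycle $i$ given its record. Then $|\Xi-\Xi'|\le2\Lambda_0$. Given $G_u$, the variable $\Xi'$ has the law of $\Xi$ and is independent of $\hat\tau_i$. Hence
\[
\E[\hat\tau_i1_E\mid G_u,\bd_u=z]\le C\,\frac{\E[\hat\tau_i\,\psi(z-\Xi')\mid G_u]}{\E[\psi(z-\Xi)\mid G_u]}=C\,\E[\hat\tau_i\mid G_u].
\]
Hoeffding's inequality gives $\PP[E^c]\le2e^{-c\log^2h}$. So w.o.p.\ the event $E^c$ contributes at most $1\le\E[\bt_u\mid G_u]$.
\end{proof}

The last lemma of this section allows us to change the clock of a Brownian motion at logarithmic cost.

\begin{lemma}\label{Clock}
Let $n\le h^C$ be a power of two, and let $1\le\bar a\le\Lambda$. Suppose that $a_u\ge0$ satisfy $|\sum_{u\in I}(a_u-\bar a)|\le\Lambda\sqrt{|I|}$ for all intervals $I\subset\{1,\dots,n\}$, and that $a'_u\geq 0$ do too. Then two Brownian motions can be coupled so that w.o.p.
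\[
\max_{u\le n}|W(a_1+\dots+a_u)-W'(a'_1+\dots+a'_u)|\le\Lambda .
\]
\end{lemma}

\section{Proof of Thm.~\ref{ThmMain}}\label{SecMain}

\subsection{The coupling without friction}

\begin{proposition}\label{Zero}
Consider the dynamics with rates $\cJ_0$, and assume that $\E|P_0|<\infty$. There is $\kappa>0$ such that $S$ can be coupled with independent Brownian motions $\beta,B$ and an increasing homeomorphism $\theta$ of $[0,Th^4]$ as follows. With probability at least $1-\Lambda/h$, for all $t\le Th^4$,
\[
|P_t-\beta_t|\le\Lambda h,\qquad|D_t-B(\kappa\ell_{\theta(t)})|\le\Lambda,\qquad|\theta(t)-t|\le\Lambda h^2 .
\]
Here $\ell$ is the local time of $\beta$ at zero.
\end{proposition}

\begin{proof}
Let $n$ be the power of two in $[h^2,2h^2)$. Consider the first $n$ blocks after the first regeneration, and write $G=(G_u)$ and $\bd=(\bd_u)$. We construct, in order:
\begin{enumerate}[(I).]
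\item a second sequence of cycles that has the same records and nearly the same timing, and is independent of $\bd$ given $G$;
\item the process $\beta$, in which the second sequence is embedded;
\item the process $B$;
\item the time change $\theta$.
\end{enumerate}

\noindent(I). Let $\mu_u,v_u$ be the conditional mean and variance of $\bt_u$ given $(G_u,\bd_u)$. Let $\mu'_u,v'_u$ be those given $G_u$. By Lems.~\ref{Record} and~\ref{Ratio},
\[
\E\mu_u^2+\E(\mu_u')^2\le\Lambda h^2 .
\]
Since $0\le\bt_u\le\Lambda h^2$, we have $v_u\le\Lambda h^2\mu_u$ and $v'_u\le\Lambda h^2\mu'_u$. So the variances are bounded by $\Lambda h^4$ and have second moments at most $\Lambda h^6$. Furthermore,
\[
\E[\mu_u-\mu'_u]=0,\qquad\E[v'_u-v_u]=\E(\mu_u-\mu'_u)^2\le\Lambda h^2 .
\]
These quantities are i.i.d.\ in $u$, so (F) gives, w.o.p.,
\begin{equation}\label{means}
\max_{q\le n}\Big|\sum_{u\le q}(\mu_u-\mu'_u)\Big|\le\Lambda h^2,\qquad\max_{q\le n}\Big|\sum_{u\le q}(v_u-v'_u)\Big|\le\Lambda h^4 .
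\end{equation}

Apply (S) to $(\bt_u-\mu_u)$, conditionally on $(G,\bd)$. This gives a Brownian motion $W$ that is independent of $(G,\bd)$ and w.o.p.\ satisfies
\[
\max_{q\le n}\Big|\sum_{u\le q}(\bt_u-\mu_u)-W\Big(\sum_{u\le q}v_u\Big)\Big|\le\Lambda h^2 .
\]
Applying (S) conditionally on $G$ alone gives another joint law for the cycles and a Brownian motion independent of $G$. It satisfies the same bound with $\mu'_u,v'_u$.

Using fresh randomness, sample a second sequence of cycles from this other law, given $(G,W)$. Continue it by independent cycles. It is an i.i.d.\ sequence with records $G$. Given $G$ it is independent of $\bd$, because $W$ is independent of $(G,\bd)$. If $\bt'_u$ denotes its analogue of $\bt_u$, then \eqref{means} and (M) give, w.o.p.,
\begin{equation}\label{timing}
\max_{q\le n}\Big|\sum_{u\le q}(\bt_u-\bt'_u)\Big|\le\Lambda h^2 .
\end{equation}

\noindent(II). Let $(s'_i)$ be the states of the second sequence, so that $\phi(s'_i)$ is a martingale. Start $\beta$ at zero, and let $T_0$ be its hitting time of $\phi(s'_0)$. Then $\PP[T_0>h^2]\le C/h$, and $\ell_{T_0}\le\Lambda$ w.o.p.

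For each $s$, take a Skorokhod embedding of the law of $\phi(s_1)-\phi(s)$ under $\PP_s$. Its duration has mean equal to the variance of this law, and its $q$th moment is at most $(Cq)^q$ times the $2q$th moment of this law \cite[Thm.~A.1]{HH}. Given the second sequence, draw these Brownian pieces independently, each conditioned on the actual increment. Their concatenation is a Brownian motion with $\beta_{T_i}=\phi(s'_i)$.

The durations have uniform stretched exponential tails. By Prop.~\ref{Corrector}, their conditional means are $t_*+O(\jp{p'_i}^{-2})$. Thus (F), (K) and Part (4) of Lem.~\ref{Occup} give, w.o.p.,
\begin{equation}\label{embed}
|T_i-T_0-it_*|\le\Lambda h^2\qquad\text{for }i\le3Th^4/t_* .
\end{equation}

Let $L_1,L_2,\dots$ be the increments of $\ell$ over the successive cycles. This sequence is stationary and one-dependent, and its law does not depend on $h$. W.o.p.\ every Brownian piece in a cycle has duration, oscillation and local time at most $\Lambda$. Then only steps with $|p'_i|\le\Lambda$ contribute to $L_1$, and by (K) and Lem.~\ref{Occup} there are at most $\Lambda$ of these. Hence $L_1$ has stretched exponential tails. Also $\E L_1>0$, since $\ell$ is unbounded, and $\E\Delta^2\ge\operatorname{Var}U>0$. We define
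\[
\kappa=\E\Delta^2/\E L_1\in(0,\infty).
\]

\noindent(III). Put
\[
m_u=\E[\bd_u\mid G_u],\qquad a_u=\operatorname{Var}(\bd_u\mid G_u),\qquad\bar a=k\,\E\Delta^2 .
\]
Let $t'_u$ be the time at which block $u$ ends for $\beta$, with $t'_0=0$, and put $a'_u=\kappa(\ell_{t'_u}-\ell_{t'_{u-1}})$.

The $m_u$ are i.i.d.\ and bounded by $\Lambda$. They have negligible mean, and $\E m_u^2\le\Lambda h^{-2}$ by Lem.~\ref{Record}. Since $n\le2h^2$, fact (F) bounds all their partial sums by $\Lambda$ w.o.p. Similarly, the $a_u$ are i.i.d.\ and bounded by $\Lambda$, with mean $\bar a+O(\Lambda h^{-2})$. So w.o.p.\ they satisfy the hypothesis of Lem.~\ref{Clock}. The $a'_u$ satisfy it too, by (F) applied separately to the even and odd $L_i$.

Now condition on the second sequence and on $\beta$. The $\bd_u$ are then independent, with means $m_u$ and variances $a_u$. By (S) and Lem.~\ref{Clock}, there is a process $B$ that is conditionally a Brownian motion and w.o.p.\ satisfies
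\begin{equation}\label{knots}
\max_{q\le n}\Big|\sum_{u\le q}\bd_u-B(\kappa\ell_{t'_q})\Big|\le\Lambda .
\end{equation}
In particular, $B$ is independent of $\beta$.

\medskip\noindent(IV). With probability $1-C/h$, the original chain has $|p_i|\le h$ up to its first regeneration, by Lem.~\ref{Occup}. By Lem.~\ref{Osc}, w.o.p.\ this initial segment then lasts at most $\Lambda h^2$, and $|D|\le\Lambda$ on it. We work on the intersection of all the good events above.

The $n$ blocks cover $[0,2Th^4]$ for $\beta$ w.o.p. Indeed, $\kappa\ell_{t'_n}\ge n\bar a-\Lambda\sqrt n\ge ch^2\log^6h$, whereas $\ell_{2Th^4}\le Ch^2\log h$ w.o.p.

The two sequences share their records, and a block has at most $\Lambda h^2$ unrecorded steps. By \eqref{timing} and \eqref{embed}, corresponding cycle ends and corresponding recorded states therefore occur for $S$ and for $\beta$ at times that differ by at most $\Lambda h^2$. This holds as long as one of the two times is at most $2Th^4$.

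Consider a time $t=it_*\le Th^4$. Either $s_i$ is recorded, or $|p_i|\le h$ and $t$ is within $\Lambda h^2$ of zero or of a cycle end. At cycle ends $\beta$ is bounded. In both cases there is $t'$ with
\[
|t'-t|\le\Lambda h^2,\qquad|P_t-\beta_{t'}|\le h+C .
\]
Within a step $P$ varies by at most $\Lambda$ w.o.p. So (M) gives the first assertion.

If some $t'_u$ lies within $\Lambda h^2$ of $Th^4$, then $|\beta_{Th^4}|\le\Lambda h$ by (M). This has probability at most $\Lambda/h$, and we discard it. Let $t_u$, $u\geq 1$, be the end of block $u$ for $S$. Then $t_u<Th^4$ exactly when $t'_u<Th^4$.

Let $\theta$ be the piecewise linear map that fixes $0$ and $Th^4$ and sends these $t_u$ to $t'_u$. If some of the $t'_u$ coincide, separate them by an arbitrarily small amount. Then $|\theta(t)-t|\le\Lambda h^2$. Within a block, $D$ varies by at most $\Lambda$ by Lem.~\ref{Osc}, and $B(\kappa\ell)$ does so by (M). The remaining assertion now follows from \eqref{knots}.
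\end{proof}

\subsection{Restoring the friction}\label{SecGirsanov}

Take $h=\lambda^{-1/4}$, and let $\mathbb Q$ be the coupling of Prop.~\ref{Zero}. Set
\[
y_t=h^{-2}\beta_{h^4t},\qquad\mathbf B_t=\frac{B(\kappa h^2t)}{h\sqrt\kappa},
\]
and rescale $\theta$ in the same way. The bounds in Part (1) of Thm.~\ref{ThmMain} hold under $\mathbb Q$, with $y$ in place of $\mfp$. The last of them follows from the first two by applying (M) to $\ell$ and then to $B$. It remains to change the two marginal laws.

The law of $\mfp$ has density
\[
\mathcal R'=\exp\Big(\frac T4-\frac14y_T^2-\frac18\int_0^Ty_t^2dt\Big)\le e^{T/4}
\]
with respect to the law of $y$. For the particle, \eqref{rates} can be written as
\[
\cJ_\lambda(p,p')=(1+\lambda)\,j(p'-p)\exp\Big(-\frac\lambda4(p'^2-p^2)-\frac{\lambda^2}8(p+p')^2\Big).
\]
The total jump rate is
\[
\mathcal E_\lambda(p)=\tfrac18\big(1-\lambda+\tfrac12\lambda^2p^2\big)+O\big(\lambda^2(1+\lambda p^2)^2\big).
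\]
The terms $p'^2-p^2$ telescope, because the flow conserves $H$. Let $\mathcal N$ be the number of collisions up to time $T/\lambda$. The density $\mathcal R$ of the $\lambda$-dynamics with respect to the frictionless one is then given by
\[
\log\mathcal R=\mathcal N\log(1+\lambda)-\frac\lambda2\big(H(S_{T/\lambda})-H(S_0)\big)-\frac{\lambda^2}8\sum_{\text{collisions}}(p+p')^2-\int_0^{T/\lambda}\big(\mathcal E_\lambda(P_t)-\tfrac18\big)dt .
\]
If $|P_0|\le h$, then by (F) we have w.o.p.\ $\sup|P_t|\le\Lambda h^2$ and
\[
\mathcal N=\frac T{8\lambda}+O(\Lambda h^2),\qquad\sum(p+p')^2=\frac12\int_0^{T/\lambda}P_t^2dt+O(\Lambda h^6).
\]
Therefore
\[
\log\mathcal R=\frac T4-\frac14Y_T^2-\frac18\int_0^TY_t^2dt+O(\Lambda h^{-2}).
\]
So there is an event $E$ with $\mathbb Q[E^c]\le\Lambda/h$ on which the desired bounds hold and $|\log\mathcal R-\log\mathcal R'|\le\Lambda/h$.

The measure $1_E\min(\mathcal R,\mathcal R')\,\mathbb Q$ has mass at least $1-\Lambda/h$, since $\mathcal R'$ is bounded and has mean one. Its marginals are dominated by the laws of the $\lambda$-dynamics and of $(\mfp,\mathbf B)$. Adding the normalized product of the two remainders completes it to a coupling. This proves Part (1), and with it the upper bound on $\pi_\lambda$.

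The same estimates show that particle events whose frictionless probability tends to zero also have probability tending to zero under the $\lambda$-dynamics.

\subsection{The lower bound}

In a flight at energy $e'>\max V$, the process $D$ oscillates with amplitude
\[
\sqrt{2(e'-\min V)}-\sqrt{2(e'-\max V)}.
\]
For large $e$ there is $a>0$ such that this amplitude lies in $[a,2a]$ for all $e'\in[e,e+1]$. The speed at these energies is at least $\sqrt e$.

Consider first the frictionless dynamics, started from a block end. With probability at least $c(e)h^{-1/2}$, it collides into this energy range within unit time and then flies freely for a time $4\log h$. The outcome is known before the next block ends. By Lem.~\ref{Occup}, the first $h$ blocks end before time $h^3$ with probability tending to one. So such a flight occurs before time $Th^4$ with probability tending to one. By Sect.~\ref{SecGirsanov}, the same holds for the $\lambda$-dynamics.

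During this flight, $D$ stays in an interval of length $2a$ and makes at least $\sqrt e\log h$ disjoint increments of size at least $a$. Suppose that $d(Z,\sqrt\kappa\,\mathbf B_\mfl)<a/(4h)$. Then, on some subinterval of $[0,\kappa h^2\mfl_T]$, the Brownian motion $B$ stays in an interval of length $3a$ and makes equally many increments of size at least $a/2$.

The simple random walk embedded in $B$ on the lattice $\frac a8\mathbb Z$ is then confined to $26$ sites for $\sqrt e\log h$ consecutive steps. From a given step this has probability at most $Ch^{-c_0\sqrt e}$, where $c_0$ is absolute. With probability tending to one, the walk takes at most $h^3$ steps in all. Choosing $c_0\sqrt e>4$ proves Part (2), and hence $\pi_\lambda\ge c\lambda^{1/4}$. \qed

\section{Proof of Thm.~\ref{ThmConj}}\label{SecConj}

\begin{lemma}\label{Lindeberg}
Let $W$, with $W_0=0$, be the compensated sum of a family of jumps with predictable intensity $n_t(dz)\,dt$. Assume that $\int(1+|z|^3)\,n_t(dz)$ is bounded. For smooth $F$ and a Brownian motion $\mathbf B'$,
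\[
|\E F(W)-\E F(\mathbf B')|\le C_F\,\E\int_0^T\Big(\Big|\int z^2n_t(dz)-1\Big|+\int|z|^3n_t(dz)\Big)dt .
\]
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{ThmConj}]
We use the moment bound $\sup_{\lambda<1}\E\|Y\|^q<\infty$ for every $q$, from \cite[Lem.~3.2]{CD} (restated as \cite[Lem.~2.4]{Clark}). It allows us to stop the process when $|P|>\lambda^{-1}$, at a cost smaller than any power of $\lambda$.

Let $|p|\le\lambda^{-1}$ and put $\delta=\lambda+\lambda^2p^2$. Expanding \eqref{rates} shows that the even and odd parts of $w\mapsto\cJ_\lambda(p,p+w)$ are
\begin{equation}\label{parity}
j(w)\big(1+O(\delta e^{w^2/16})\big)\qquad\text{and}\qquad-\tfrac12\lambda pw\,j(w)\big(1+O(\delta e^{w^2/16})\big).
\end{equation}
Let $\cC_\lambda$ be the collision operator for the rates $\cJ_\lambda$.

\medskip\noindent(I). \emph{The upper bounds.} By Prop.~\ref{Corrector} and \eqref{parity}, the drift of $\phi(S_t)$ is
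\[
(\cC_\lambda-\cC)\phi=-\tfrac\lambda2\phi+O(\delta).
\]
Let $W$ be the martingale part of $\lambda^{1/2}\phi(S_{\cdot/\lambda})$. Since $\chi$ is bounded, solving this linear equation gives
\[
\E\|Y-\mathcal O(W)\|\le C\lambda^{1/2}.
\]
Before the stopping time, the jump intensity of $W$ satisfies
\[
\int z^2n_t(dz)=1+O\big(\jp{P_{t/\lambda}}^{-2}+\delta\big),\qquad\int|z|^3n_t(dz)=O(\lambda^{1/2}).
\]
The function $\Psi$ of \eqref{Psi} below is constant along the flow and Lipschitz in $p$. It satisfies $\cC_\lambda\Psi\ge c\jp p^{-2}-C\lambda\jp p$. Dynkin's formula and the moment bound then give
\[
\E\int_0^{T/\lambda}\jp{P_t}^{-2}dt\le C\lambda^{-1/2}.
\]
Lemma~\ref{Lindeberg}, applied to $F\circ\mathcal O$, now yields $\E F(Y)=\E F(\mfp)+O(\lambda^{1/2})$, because $\mfp=\mathcal O(\mathbf B')$.

Next expand $F(\mfp_{\cdot,\lambda})$ around $\mfp$. The linear term has mean zero by the symmetry $\mathbf B\mapsto-\mathbf B$. The remainder is at most $C\lambda^{1/2}\|\mathbf B_\mfl\|^2$, and $\|\mathbf B_\mfl\|$ is square integrable. Thus $\E F(\mfp_{\cdot,\lambda})=\E F(\mfp)+O(\lambda^{1/2})$.

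\medskip\noindent(II). \emph{The cosine.} The process $q_t=2\lambda H(S_{t/\lambda})$ moves only by jumps, of size $\lambda(2pw+w^2)$. By \eqref{parity}, the first four moments of its jump intensity are
\[
1-q,\qquad4q,\qquad0,\qquad0,
\]
each with an error $O(\lambda(1+q)^2)$. Put
\[
u(t,q)=\exp\big(-\tfrac12(1-e^{-(T-t)})\big)\cos\big(e^{-(T-t)/2}\sqrt q\big).
\]
This function has bounded $q$-derivatives of all orders on $q\ge0$, and it solves $\partial_tu+(1-q)\partial_qu+2q\partial_q^2u=0$. Dynkin's formula and a fourth-order Taylor expansion give $\E u(T,q_T)=u(0,0)+O(\lambda)$. Since $q_T=Y_T^2+O(\lambda)$, we obtain
\[
\E\cos Y_T=\E\cos\mfp_T+O(\lambda).
\]
Given $\mfp$, the variable $\mathcal O(\mathbf B_\mfl)_T$ is a centered Gaussian with variance $\int_0^Te^{-(T-t)}d\mfl_t$. By the Markov property of $\mfp$,
\[
\E\cos\mfp_{T,\lambda}=\E\cos\mfp_T-c_T\lambda^{1/2}+O(\lambda),\qquad
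c_T=\frac\kappa2\,\E\int_0^Te^{-(T-t)}u(t,0)\,d\mfl_t>0 .\qedhere
\]
\end{proof}

\section{Miscellaneous proofs}\label{SecMisc}

\begin{proof}[Proof of Lem.~\ref{Minor}]
Lift the position to $\R$. Choose $x_0<x_1<x_2<x_1+1$ with $x_1$ a minimum and $x_2$ a maximum of $V$. Choose distinct energies $e_0,e_1>\max V$, and write $v(x,e)=\sqrt{2(e-V(x))}$.

Consider the following path with positive momentum. It starts at $x_0$ with energy $e_0$. It collides at $x_1$, $x_2$, $x_2+1$ and $x_1+2$, taking the energies $e_1,e_0,e_1,e_0$ in turn. It ends at $x_0+3$, at some time $t_0$. This path is closed in $\Sigma$, and the sum $J$ of its momentum jumps is zero. Hence $D_{t_0}=0$.

Parametrize the nearby paths by their starting state, their collision positions $y_1,\dots,y_4$, and their new energies $f_1,\dots,f_4$. Given the start, these parameters have a continuous positive density, and $(H,J,X)$ at time $t_0$ is a $C^1$ function of all the parameters. At the reference path:
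\begin{itemize}
\item $H=f_4$;
\item $\partial J/\partial f_1=v(x_1,e_1)^{-1}-v(x_2,e_1)^{-1}\ne0$;
\item $\partial J/\partial y_2=0$, because $V'(x_2)=0$;
\item $\partial X/\partial y_2\ne0$, because the speed changes at $y_2$.
\end{itemize}
So the Jacobian with respect to $(f_4,f_1,y_2)$ is triangular and invertible. Recall that $D_{t_0}=J-P_{t_0}+P_0$. The inverse function theorem with parameters now gives \eqref{minor} at time $t_0$. Here $K$ is a small $(x,H)$-rectangle around the starting state, and $\eta$ is a uniform law $\eta_0$ on an interval around zero. The reversed path gives the same for $S^*$, after shrinking $K$ and the interval.

Iterating $r$ times gives a minorization at time $t_*=rt_0$ with the law $\eta_0^{*r}$. For large $r$, its density is bounded below near $m$. This proves \eqref{minor}.

For the last claim, let one collision in $[0,1]$ produce a large speed in a fixed bounded range. Let a second collision in $[1,2]$ produce the energy and direction required by $K$, and let there be no others before $t_*$. The derivative of $X_{t_*}$ with respect to the second collision time then has modulus between $2$ and a constant. So $X_{t_*}$ falls in the required arc with probability bounded below.
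\end{proof}

\begin{proof}[Proof of Lem.~\ref{Occup}]
The function $\rho=(1+2H)^{1/2}$ is comparable to $\jp p$, constant along the flow, and $1$-Lipschitz in $p$. By \eqref{coll},
\[
\cC\rho^2=1,\qquad c\jp p^{-3}\le\cC\rho\le C\jp p^{-3}.
\]
As $|p|\to\infty$, we have $\cC\rho^{-1}\sim|p|^{-3}$ and $\cC\log\rho\sim-\frac12p^{-2}$. So, for a large constant $C_0$,
\begin{equation}\label{Psi}
\Psi:=C_0\rho-\log\rho\qquad\text{satisfies}\qquad\cC\Psi\ge c\jp p^{-2}.
\end{equation}
The change of $\rho$ during a step is at most the sum of the jump sizes, which has all exponential moments. The same estimates therefore hold for $t_*^{-1}(\Pi-1)$ in place of $\cC$, with different constants.

(1). For $y\geq y_0$ large, the function $f=\min(\rho^{-1},2/y)$ satisfies $\Pi f-f\ge c\jp p^{-3}$ on $\{\jp p\ge y\}$. Optional stopping gives the bound. For smaller $y$, the sum accumulated between visits to $\{\jp p<y_0\}$ has bounded mean. From this set, a regeneration occurs within two steps with probability bounded below.

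(2). Part (1) gives $\E_s\rho(s_{i\wedge R\wedge\sigma_y})\le C\jp p$ for every $i$. Apply Markov's inequality.

(3). For large $y$, the function $f=\min(\rho^2,4y\rho)$ satisfies $\Pi f-f\ge t_*/2$ on $\{|p|\le y\}$. Combine $f\le4y\rho$ with the bound in (2). For the tail of $R$, take $y=\sqrt n$.

(4). The process $\rho(S_t)$ is a submartingale. Its increasing part has mean at most $(\rho(s)^2+t)^{1/2}-\rho(s)\le\sqrt t$, and its martingale part has variance at most $t$. So $\E_s|\rho(S_t)-\rho(s)|\le2\sqrt t$. Since $\Psi$ is a Lipschitz function of $\rho$, the claim follows from \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{Clock}]
Write $a(I)=\sum_{u\in I}a_u$. L\'evy's construction along the dyadic intervals gives
\[
W(a([1,u]))=\frac{a([1,u])}{\sqrt{a([1,n])}}\,\gamma+\sum_Ie_I(u)\,\gamma_I,
\]
where $\gamma$ and the $\gamma_I$ are independent standard Gaussians. Here $e_I$ is a tent function on $I$, linear in the clock $a$ on each of the halves $I_1,I_2$, with height $(a(I_1)a(I_2)/a(I))^{1/2}$. Use the same Gaussians for $W'$.

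For intervals of length below a suitable $\Lambda$, both tent functions are at most $\Lambda$. For longer intervals, each tent differs by at most $\Lambda$ from the tent of the constant clock $\bar a$. Indeed, its height is $\frac12(\bar a|I|)^{1/2}+O(\Lambda)$, and the relative clock positions within each half are accurate to $\Lambda|I|^{-1/2}$. The coefficient of $\gamma$ is handled in the same way.

At most one interval per level contributes at a given $u$. So each difference is a centered Gaussian of variance at most $\Lambda$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{Lindeberg}]
Let $W'$ be an independent compound Poisson process with jumps $\pm\epsilon$ at total rate $\epsilon^{-2}$. We replace $W'$ by $W$ one interval at a time, along a partition of mesh $\delta$. For the interval $(t,t+\delta]$, put
\[
w=W_{\cdot\wedge t},\qquad F_t(\cdot)=\E F\big(\cdot+W'_{\cdot\vee(t+\delta)}-W'_{t+\delta}\big),\qquad1_r=1_{[r,T]} .
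\]
The derivatives of $F_t$ obey the same bounds as those of $F$.

For a bounded linear functional $\Theta$, the function $r\mapsto\Theta(1_r)$ has bounded variation. Riemann sums then show that $\Theta(\int c_r1_r\,dr)=\int c_r\Theta(1_r)\,dr$ for bounded $c$. Two or more jumps occur in the interval with probability $O(\delta^2)$. So adding to $w$ the increments of $W$ on the interval changes $\E F_t(w)$ by
\[
\E\int_t^{t+\delta}\!\!\int\Big(F_t(w+z1_r)-F_t(w)-z\,DF_t(w)[1_r]\Big)n_r(dz)\,dr+O(\delta^2).
\]
The integrand is $\frac12z^2D^2F_t(w)[1_r,1_r]+O(|z|^3)$. The same formula holds for the increments of $W'$, whose intensity has second moment $1$ and third absolute moment $\epsilon$.

Subtract the two formulas, sum over the intervals, and let $\delta\to0$. This gives the asserted bound with $W'$ in place of $\mathbf B'$ and an extra error $O(\epsilon)$. As $\epsilon\to0$, Donsker's theorem and the Skorokhod representation give couplings in which $W'\to\mathbf B'$ uniformly. Hence $\E F(W')\to\E F(\mathbf B')$.
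\end{proof}

\end{document}
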